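\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\title{Aperiodicity and orbit problems for automorphisms of\\
right-angled Artin groups and special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Handel and Mosher showed that an outer automorphism of a free group which acts trivially on homology modulo $3$ fixes each of its periodic conjugacy classes and periodic free factors. We prove this for every right-angled Artin group, again at level $3$, with parabolic subgroups in place of free factors. We also show that if $G$ is a compact special group, or a virtually special hyperbolic group, then $\Out(G)$ has a finite index subgroup in which every periodic conjugacy class is fixed.

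As an application we solve Brinkmann's orbit problem in all of these groups: there is an algorithm to decide whether some power of a given automorphism carries one given conjugacy class to another. The algorithm extends to commuting families of outer automorphisms. A second algorithm treats orbits of elements under arbitrary endomorphisms.
\end{abstract}

\section{Introduction}

Many arguments about automorphisms begin by passing to a power, and so produce objects that are only periodic. To use such objects in the study of a subgroup one needs to know that they are invariant. For a finitely generated group $G$, let $\IA(G;\Z/3)$ be the finite index subgroup of $\Out(G)$ that acts trivially on $H_1(G;\Z/3)$. The relative Kolchin theorem of Handel and Mosher rests on the following principle \cite[Theorems 3.1 and 4.1]{HM}.

\begin{theorem*}[Handel--Mosher]
If $\phi\in\IA(F_n;\Z/3)$, then every $\phi$-periodic conjugacy class in $F_n$, and every $\phi$-periodic free factor system, is fixed by $\phi$.
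\end{theorem*}

Their proof is an analysis of relative train track maps. Guerch \cite{GuerchAper} recently extended the theorem to free products whose factors satisfy suitable hypotheses, and deduced a version for toral relatively hyperbolic groups.

Right-angled Artin groups interpolate between $F_n$ and $\Z^n$, and for $\Z^n$ aperiodicity at level $3$ is classical. The natural problem is whether it holds for all the groups in between. If the defining graph is connected and has an edge, the group is neither a free product nor hyperbolic relative to proper subgroups, so the methods above do not apply. We know of no earlier bound on the periods in this generality. Our first theorem solves the problem.

A \emph{parabolic} subgroup of a right-angled Artin group is a conjugate of a subgroup generated by some of the standard generators.

\begin{theorem}\label{ThmRAAG}
Let $A$ be a finitely generated right-angled Artin group, and let $\phi\in\IA(A;\Z/3)$.
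\begin{enumerate}
\item Every $\phi$-periodic conjugacy class in $A$ is fixed by $\phi$.
\item For every retract $H$ of $A$ and every $g\in A$, the set of $k\in\Z$ such that the class $\phi^k[g]$ meets $H$ is either finite or all of $\Z$.
\item Let $H$ be a parabolic subgroup, or the image of one under an automorphism. If the conjugacy class of $H$ is $\phi$-periodic, then it is fixed by $\phi$.
\item If $\psi\in\IA(A;\Z/3)$ and $\phi^k=\psi^k$ for some $k\ge1$, then $\phi=\psi$.
\end{enumerate}
\end{theorem}

In particular, if $A$ has $n$ standard generators, every finite orbit of conjugacy classes under any subgroup of $\Out(A)$ has at most $|\GL_n(\Z/3)|$ elements. For free groups, (1) and (3) recover the theorem of Handel and Mosher, and (4) recovers a theorem of Guerch \cite{GuerchRoots}.

Following Minasyan \cite{Min}, say that a group is \emph{VR} if it is a retract of a finite index subgroup of a finitely generated right-angled Artin group. Say that it is \emph{almost VR} if it has a VR subgroup of finite index. Fundamental groups of compact special cube complexes are VR \cite{HW}. Finitely generated Coxeter groups \cite{HWCox,Min} and cubulated hyperbolic groups \cite{Agol} are almost VR.

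\begin{theorem}\label{ThmSpecial}
If $G$ is VR, or is hyperbolic and almost VR, then $\Out(G)$ has a finite index subgroup each element of which fixes all of its periodic conjugacy classes.

For an arbitrary almost VR group $G$, there are an integer $m\ge1$ and a finite index subgroup of $\Out(G)$ such that, for $\phi$ in this subgroup, $\phi$ fixes $[g^m]$ whenever $[g]$ is $\phi$-periodic.
\end{theorem}

Hyperbolic groups are allowed to have torsion here. We do not know whether one can always take $m=1$ in the second statement.

\subsection*{Orbit problems}

Brinkmann \cite{Br} proved, also with train tracks, that one can decide whether two conjugacy classes of $F_n$ lie in the same orbit of a given automorphism. The same question for other groups is known as \emph{Brinkmann's problem}. Together with the twisted conjugacy problem, it governs the conjugacy problem in mapping tori \cite{BMV}. For $\Z^n$ it was solved by Kannan and Lipton \cite{KL}. Logan \cite{Logan}, and Carvalho and Delgado \cite{CD}, treated endomorphisms of $F_n$, and some direct products have also been handled. To our knowledge the problem has remained open for general right-angled Artin groups. Aperiodicity is what allows us to solve it.

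\begin{theorem}\label{ThmOrbit}
Let $G$ be almost VR.
\begin{enumerate}
\item Suppose that $G$ is VR, hyperbolic, or CAT(0). There is an algorithm which, given commuting $\phi_1,\dots,\phi_r\in\Out(G)$ and $u,v\in G$, decides whether $\phi_1^{n_1}\cdots\phi_r^{n_r}[u]=[v]$ for some $(n_1,\dots,n_r)\in\Z^r$.
\item There is an algorithm which, given an endomorphism $\Phi$ of $G$ and $u,v\in G$, decides whether $\Phi^k(u)=v$ for some $k\ge0$.
\end{enumerate}
\end{theorem}

Both parts apply to all right-angled Artin groups, compact special groups, Coxeter groups and cubulated hyperbolic groups. Some hypothesis on $\langle\phi_1,\dots,\phi_r\rangle$ is needed in (1), since $\GL_4(\Z)$ has finitely generated subgroups with undecidable orbit problem \cite{BMV}.

\paragraph{Connections with earlier work.}
The guiding idea comes from \cite{HM}: a periodic object that is not fixed should force a nontrivial action on homology modulo $3$. In \cite{HM} the relevant homology classes are found inside a train track. We instead represent each conjugacy class by a sequence of vectors, in spaces on which all eigenvalues are products of eigenvalues on $H_1$. The congruence condition excludes periodic vectors that are not fixed, by the classical argument for neatness of congruence subgroups \cite[\S17]{Borel}. The remaining work is to show that the vectors determine the conjugacy class.

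For free groups, these spaces are familiar from the completed Goldman Lie algebra \cite{KK}, and separation of conjugacy classes by characters is studied in \cite{LLM}. Nilpotent quotients were applied to automorphisms of right-angled Artin groups by Toinet \cite{Toinet} and Wade \cite{Wade}. Example~\ref{ExHeis} shows why conjugacy in nilpotent quotients is not by itself the right invariant for our purpose. In Section~\ref{SectionCovers} we use the labelling of edges by hyperplanes from \cite{HW}, and the finite quotients compatible with retractions from \cite{Min}.

\paragraph{Outline of the paper.}
Section~\ref{SectionPrelim} collects background and the linear algebra. Section~\ref{SectionReduction} derives Theorems~\ref{ThmRAAG} and~\ref{ThmSpecial} from two propositions, which are proved in Sections~\ref{SectionTraces} and~\ref{SectionCovers}. The algorithms are in Section~\ref{SectionOrbits}.

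\section{Preliminaries}\label{SectionPrelim}

\subsection{Right-angled Artin groups and their virtual retracts}

Let $\Gamma$ be a finite simplicial graph. The group $A=A_\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. For a set $S$ of vertices, let $A_S$ be the subgroup generated by $S$, and let $r_S\colon A\to A_S$ be the retraction that kills the other vertices. We have $r_Sr_{S'}=r_{S\cap S'}$. The set of neighbours of a vertex $v$ is denoted $\lk v$. A word in the generators and their inverses is \emph{cyclically reduced} if it has minimal length among the words representing its conjugacy class.

\begin{fact}\label{FactRAAG}
The following hold for $A=A_\Gamma$.
\begin{enumerate}
\item Two cyclically reduced words represent conjugate elements if and only if they are related by cyclic permutations and by interchanges of consecutive letters whose vertices are adjacent in $\Gamma$ \cite{CGW}.
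\item Nonconjugate elements of $A$ are nonconjugate in some finite quotient. The same holds in every VR group. An automorphism of $A$ that fixes every conjugacy class is inner \cite{Min}.
\item $A$ is linear over $\C$ \cite{Hum}. It is residually torsion-free nilpotent \cite{DK}, and so $g^m=h^m$ with $m\ge1$ implies $g=h$.
\end{enumerate}
\end{fact}

Almost VR groups are therefore finitely presented and linear, and have solvable word problem. A finite index subgroup of a VR group is VR, as one sees by taking its preimage under the retraction.

A subgroup is \emph{fully invariant} if every endomorphism maps it into itself. In a finitely generated group, a subgroup of finite index $d$ contains a fully invariant subgroup of finite index, namely the intersection of all subgroups of index at most $d$.

\subsection{Neat linear maps}

An invertible linear map of a finite dimensional rational vector space is \emph{neat} if its complex eigenvalues generate a torsion-free subgroup of $\C^*$.

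\begin{lemma}\label{LemmaNeat}
Let $M$ be neat and let $k\ge1$.
\begin{enumerate}
\item $M$ is a polynomial in $M^k$.
\item If $M^kx=x$ then $Mx=x$. In particular, if $M$ has finite order then $M=1$.
\item For each vector $x$ and subspace $W$, the set $\{j\in\Z : M^jx\in W\}$ is either finite or all of $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each generalized eigenspace, $M$ is a polynomial in $M^k$, because $t\mapsto t^k$ is locally invertible at each nonzero complex number. By neatness, distinct eigenvalues have distinct $k$th powers. The Chinese remainder theorem now gives a single complex polynomial. Since $M$ is rational, there is also a rational one. This proves (1).

If $M^kx=x\ne0$, then $x$ is an eigenvector of $M$ by (1). Its eigenvalue is a root of unity and so equals $1$. This proves (2).

For (3) we use the Skolem--Mahler--Lech theorem: in characteristic zero, the zero set of a linear recurrence sequence is the union of a finite set and finitely many arithmetic progressions \cite{Lech}. Suppose the set in (3) is infinite. After replacing $M$ by $M^{-1}$ if necessary, it contains a progression $\{j_0+ki : i\ge0\}$ with $k\ge1$. The span of the vectors $M^{j_0+ki}x$ lies in $W$ and is invariant under $M^k$. By (1) it is invariant under $M$, hence also under $M^{-1}$. So it contains every $M^jx$.
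\end{proof}

\subsection{Trace spaces}

Let $G$ be finitely generated and let $I=I(G)$ be the augmentation ideal of $\Q G$. For $c\ge1$ define the \emph{trace space}
$$T_c(G)=\Q G\big/\bigl(I^c+[\Q G,\Q G]\bigr),$$
where $[\Q G,\Q G]$ is the linear span of the elements $ab-ba$. Let $\tau_c(g)$ be the image of $g\in G$. It depends only on the conjugacy class of $g$.

A homomorphism of groups induces linear maps of trace spaces that are compatible with $\tau_c$. In particular $\Out(G)$ acts on $T_c(G)$, and the projection $T_{c+1}(G)\to T_c(G)$ is equivariant. We say that $g$ and $h$ are \emph{trace equivalent in $G$} if $\tau_c(g)=\tau_c(h)$ for all $c$. Homomorphisms preserve trace equivalence.

There is a natural isomorphism $H_1(G;\Q)\cong I/I^2$, and multiplication gives natural surjections
\begin{equation}\label{EqGraded}
H_1(G;\Q)^{\otimes j}\longrightarrow I^j/I^{j+1}\qquad(j\ge0).
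\end{equation}
Hence $\Q G/I^c$ and $T_c(G)$ are finite dimensional.

\begin{lemma}\label{LemmaLevelThree}
Each $\phi\in\IA(G;\Z/3)$ acts on each $T_c(G)$ by a neat linear map.
\end{lemma}

\begin{proof}
Let $U$ be the group of units in the ring of all algebraic integers that are congruent to $1$ modulo $3$. If $\zeta\in U$ is a root of unity, then $(\zeta-1)/3$ is an algebraic integer all of whose conjugates have absolute value less than $1$. It is therefore zero. So $U$ is torsion-free.

On $H_1(G;\Z)$ modulo torsion, $\phi$ acts by an invertible integer matrix of the form $1+3B$ with $B$ integral. Its eigenvalues lie in $U$. By \eqref{EqGraded}, the eigenvalues of $\phi$ on $T_c(G)$ are products of these, and so they also lie in $U$.
\end{proof}

\section{Reducing Theorems \ref{ThmRAAG} and \ref{ThmSpecial} to Propositions \ref{PropTraces} and \ref{PropCovers}}\label{SectionReduction}

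Lemmas~\ref{LemmaNeat} and~\ref{LemmaLevelThree} show that, in any finitely generated group, a periodic conjugacy class is fixed up to trace equivalence by a level $3$ automorphism. The next two propositions convert trace equivalence into conjugacy.

\begin{proposition}\label{PropTraces}
Trace equivalent elements of a finitely generated right-angled Artin group are conjugate.
\end{proposition}

\begin{proposition}\label{PropCovers}
Let $G_1$ be a VR subgroup of finite index in $G$. There is a fully invariant finite index subgroup $G_0$ of $G$, contained in $G_1$, such that any two elements which are trace equivalent in $G_0$ are conjugate in $G_1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThmRAAG}]
(1) If $[g]$ is $\phi$-periodic then so is each vector $\tau_c(g)$. By Lemmas~\ref{LemmaLevelThree} and~\ref{LemmaNeat}(2), these vectors are fixed. Proposition~\ref{PropTraces} then gives $\phi[g]=[g]$.

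(2) Let $r\colon A\to A$ be a retraction onto $H$. An element $x$ is conjugate into $H$ if and only if it is conjugate to $r(x)$. By Proposition~\ref{PropTraces}, this holds if and only if $\tau_c(x)$ lies in the subspace $W_c=\ker(1-r_*)$ of $T_c(A)$ for every $c$. The set in question is therefore
$$\bigcap_c\,\{k\in\Z : \phi^k\tau_c(g)\in W_c\}.$$
By Lemma~\ref{LemmaNeat}(3), each set in this intersection is finite or equal to $\Z$.

(3) Since $\IA(A;\Z/3)$ is normal in $\Out(A)$, we may assume that $H=A_S$. Let $\Phi$ represent $\phi$, and suppose that $\Phi^k(H)$ is conjugate to $H$, where $k\ge1$. By (2), every element of $\Phi(H)$ is conjugate into $H$.

We claim that if every element of a finitely generated subgroup $P$ is conjugate into $A_S$, then $P$ is conjugate into $A_S$. Choose a vertex $v\notin S$; if there is none the claim is trivial. The group $A$ is an HNN extension of $A_{\Gamma-v}$ with stable letter $v$, and every element of $P$ is elliptic in the Bass--Serre tree. So $P$ fixes a vertex \cite[I.6.5]{Serre}, and after a conjugation $P\le A_{\Gamma-v}$. Applying $r_{\Gamma-v}$ shows that each element of $P$ is conjugate into $A_S$ inside $A_{\Gamma-v}$. The claim follows by induction on the number of vertices.

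We may thus choose $\Phi$ so that $\Phi(H)\le H$. Then $\Phi^k(H)=aHa^{-1}\le H$ for some $a\in A$. Applying $r_S$ gives $aHa^{-1}=r_S(a)Hr_S(a)^{-1}=H$. Hence $\Phi(H)=H$.

(4) Let $M$ and $N$ be the actions of $\phi$ and $\psi$ on $T_c(A)$. By Lemma~\ref{LemmaNeat}(1), $M$ is a polynomial in $M^k=N^k$, so it commutes with $N$. Thus $MN^{-1}$ has finite order. It is neat by Lemma~\ref{LemmaLevelThree}, and so it is the identity. By Proposition~\ref{PropTraces}, $\phi\psi^{-1}$ fixes every conjugacy class. It is therefore trivial, by Fact~\ref{FactRAAG}(2).
\end{proof}

\begin{notation}\label{Notation}
Given an almost VR group $G$, fix a fully invariant VR subgroup $G_1$ of finite index, and let $G_0\le G_1$ be given by Proposition~\ref{PropCovers}. Let $m$ be the order of $G/G_0$. Let $\A$ be the finite index subgroup of $\Aut(G)$ that acts trivially on both $G/G_0$ and $H_1(G_0;\Z/3)$. By Lemma~\ref{LemmaLevelThree}, every element of $\A$ acts neatly on every $T_c(G_0)$.
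\end{notation}

\begin{proof}[Proof of Theorem \ref{ThmSpecial}]
Let $\Phi\in\A$, suppose that $[g]$ is $\Phi$-periodic, and put $z=g^m\in G_0$. The $G$-conjugacy class of $z$ is a finite union of $G_0$-conjugacy classes, and these are permuted by a power of $\Phi$. So each $\tau_c(z)\in T_c(G_0)$ is periodic, and hence fixed. By Proposition~\ref{PropCovers}, $\Phi(z)=aza^{-1}$ for some $a\in G_1$. This proves the second statement, using the image of $\A$ in $\Out(G)$.

Let $g'=a^{-1}\Phi(g)a$. Then $g'^m=g^m$ and $g'\in gG_1$. If $G$ is VR then $g'=g$ by Fact~\ref{FactRAAG}(3), and so $\Phi$ fixes $[g]$.

Suppose that $G$ is hyperbolic and that $g$ has infinite order. Write $g'=gy$. Then $y$ lies in the centralizer $C$ of $z$ in $G_1$. Since $G_1$ is torsion-free and hyperbolic, $C$ is infinite cyclic. Conjugation by $g$ preserves $C$ and fixes its nontrivial element $z$, so $g$ centralizes $C$. It follows that $g^m=g'^m=g^my^m$. Hence $y=1$, and again $\Phi$ fixes $[g]$.

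A hyperbolic group has only finitely many conjugacy classes of elements of finite order. Passing to the finite index subgroup that fixes each of them completes the proof.
\end{proof}

\begin{example}\label{ExHeis}
The conclusion fails for torsion-free nilpotent groups. Let $G$ be the product of the Heisenberg group $\langle x,y\rangle$, with central element $z=[x,y]$, and an infinite cyclic group $\langle w\rangle$. Let $\Phi$ fix $x$ and $y$ and send $w$ to $wz$. The conjugacy class of $x^kw$ is $x^kw\langle z^k\rangle$, so it has period exactly $k$ under $\Phi$. Thus no positive power of $\Phi$ fixes all of its periodic classes, although $\Phi$ acts trivially on $H_1(G;\Z)$. In particular, the analogue of Proposition~\ref{PropTraces} is false for this group.
\end{example}

\section{Deforming representations: Proof of Proposition \ref{PropTraces}}\label{SectionTraces}

Trace spaces only see representations that are infinitesimally close to the trivial one. The point of the proof is that every representation of a right-angled Artin group is joined to the trivial one by a line.

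Let $g,h\in A=A_\Gamma$ be trace equivalent, and let $\rho\colon A\to\GL_d(\C)$ be any representation. Let $R$ be the ring of complex rational functions in a variable $t$ that have no pole at $0$ or $1$. For each vertex $v$, set
$$\rho_t(v)=1+t\bigl(\rho(v)-1\bigr).$$
The determinant of this matrix is a polynomial that vanishes at neither $0$ nor $1$, so $\rho_t(v)\in\GL_d(R)$. If $v$ and $w$ are adjacent then $\rho(v)$ and $\rho(w)$ commute, and hence so do $\rho_t(v)$ and $\rho_t(w)$. We obtain a representation $\rho_t\colon A\to\GL_d(R)$ which is trivial at $t=0$ and equals $\rho$ at $t=1$.

Extend $\rho_t$ linearly to $\Q A$. It maps $I$ into $tM_d(R)$, and therefore maps $I^c$ into $t^cM_d(R)$. Moreover, $\tr\rho_t$ vanishes on $[\Q A,\Q A]$. Since $\tau_c(g)=\tau_c(h)$, we have
$$\tr\rho_t(g)-\tr\rho_t(h)\in t^cR\qquad\text{for all }c.$$
A rational function that vanishes to infinite order at $0$ is zero. Setting $t=1$ gives $\tr\rho(g)=\tr\rho(h)$.

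This applies in particular to all representations that factor through finite quotients of $A$. The characters of a finite group separate its conjugacy classes, so $g$ and $h$ are conjugate in every finite quotient. By Fact~\ref{FactRAAG}(2), they are conjugate in $A$. \qed

\section{Labelling finite covers: Proof of Proposition \ref{PropCovers}}\label{SectionCovers}

The inclusion of a finite index subgroup into $A$ usually identifies distinct conjugacy classes. For fully invariant subgroups we avoid this by mapping to a larger right-angled Artin group.

\begin{lemma}\label{LemmaLabels}
Let $K$ be a fully invariant finite index subgroup of $A=A_\Gamma$. There are a finitely generated right-angled Artin group $A'$ and a homomorphism $\lambda\colon K\to A'$ that is injective on conjugacy classes.
\end{lemma}

\begin{proof}
Let $Q=A/K$, and denote images in $Q$ by a bar. Each $r_S$ induces an endomorphism $\bar r_S$ of $Q$, which is a retraction onto $\bar A_S$. An element of $\bar A_S\cap\bar A_{S'}$ is fixed by $\bar r_S\bar r_{S'}=\bar r_{S\cap S'}$. Therefore
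\begin{equation}\label{EqIntersect}
\bar A_S\cap\bar A_{S'}=\bar A_{S\cap S'}.
\end{equation}

\smallskip\noindent\textbf{Step 1: The labels.}
For a vertex $v$ of $\Gamma$ and $q\in Q$, let $[v,q]$ denote the pair $(v,q\bar A_{\lk v})$. These pairs are the vertices of a finite graph $\Gamma'$, in which $[v,q]$ and $[w,q']$ are adjacent exactly when $v$ and $w$ are adjacent in $\Gamma$. Let $A'=A_{\Gamma'}$. The rule $[v,q]\mapsto v$ defines a homomorphism $\pi\colon A'\to A$.

A word $w$ in the generators of $A$ and a starting point $q\in Q$ determine a path in the Cayley graph of $Q$. Label the edge from $p$ to $p\bar v$ by $[v,p]$, and label its reverse by $[v,p]^{-1}$. Let $\lambda(q,w)$ be the word read along the path. The map $\pi$ takes it to $w$, letter by letter.

Suppose that two consecutive letters of $w$ have adjacent vertices. Interchanging them interchanges their labels and changes no other label. Indeed, the label of a letter $v^{\pm1}$ is unchanged when its starting point is multiplied on the right by an element of $\bar A_{\lk v}$. The two interchanged labels commute in $A'$. Also, cancelling an inverse pair of letters in $w$ cancels an inverse pair of labels. So the element of $A'$ represented by $\lambda(q,w)$ depends only on $q$ and on the element of $A$ represented by $w$.

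We have $\lambda(q,ww')=\lambda(q,w)\lambda(q\bar w,w')$. It follows that $\lambda(k)=\lambda(1,k)$ defines a homomorphism $K\to A'$.

\smallskip\noindent\textbf{Step 2: Loops and moves.}
Call $(q,w)$ a \emph{loop} if $\bar w=1$ and $w$ is cyclically reduced. It \emph{represents} the $K$-conjugacy class of $bwb^{-1}$, where $b\in A$ is any element with $\bar b=q$. Every conjugacy class of $K$ is represented by a loop.

The element $\lambda(bwb^{-1})$ is conjugate in $A'$ to $\lambda(q,w)$. The word $\lambda(q,w)$ is cyclically reduced, since a shorter conjugate of it would project under $\pi$ to a shorter conjugate of $w$.

Each move of Fact~\ref{FactRAAG}(1) on the word $\lambda(q,w)$ is induced by a move on the loop. An interchange of two labels is induced by the interchange of the corresponding letters of $w$. A cyclic permutation by one letter is induced by replacing $(q,xw')$ with $(q\bar x,w'x)$. Neither move changes the conjugacy class of $K$ that the loop represents.

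Now suppose that two conjugacy classes of $K$ have the same image under $\lambda$. Applying Fact~\ref{FactRAAG}(1) in $A'$, we can represent them by loops with identical label words. Applying $\pi$, these loops have the form $(q,w)$ and $(qz,w)$ for some $z\in Q$.

\smallskip\noindent\textbf{Step 3: The two loops are parallel.}
We show by induction along $w$ that $z\in\bar A_{\lk v}$ for every vertex $v$ occurring in $w$. Suppose that this is known for the letters preceding a given letter $v^{\pm1}$. Then $z$ commutes with the images of those letters, so the two paths arrive at the given letter at points $p$ and $pz$.

If the letter is $v$, equality of labels says that $p\bar A_{\lk v}=pz\bar A_{\lk v}$, so $z\in\bar A_{\lk v}$. If the letter is $v^{-1}$, it says that $\bar vz\bar v^{-1}\in\bar A_{\lk v}$. Since $\bar v$ centralizes $\bar A_{\lk v}$, the conclusion is the same. This completes the induction.

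By \eqref{EqIntersect}, $z=\bar a$ for an element $a\in A$ that lies in $A_{\lk v}$ for every $v$ occurring in $w$. Such an $a$ commutes with $w$. If $\bar b=q$, the second loop represents the class of $(ba)w(ba)^{-1}=bwb^{-1}$, which is the class represented by the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropCovers}]
Write $G_1\le G'\le A$, where $A$ is a right-angled Artin group, $G'$ has finite index in $A$, and $r\colon G'\to G_1$ is a retraction. Choose a fully invariant finite index subgroup $K$ of $A$ contained in $G'$. Then choose a fully invariant finite index subgroup $G_0$ of $G$ contained in $G_1\cap K$.

Let $g$ and $h$ be trace equivalent in $G_0$. Their images under $G_0\hookrightarrow K\xrightarrow{\lambda}A'$ are trace equivalent, and hence conjugate by Proposition~\ref{PropTraces}. By Lemma~\ref{LemmaLabels}, $h=aga^{-1}$ for some $a\in K$. Applying $r$ gives $h=r(a)\,g\,r(a)^{-1}$, with $r(a)\in G_1$.
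\end{proof}

\section{Deciding orbits: Proof of Theorem \ref{ThmOrbit}}\label{SectionOrbits}

We adopt Notation~\ref{Notation}. The group $G$ is fixed, so the algorithms may use finite presentations of $G$ and $G_0$ and a set $\mathcal T$ of coset representatives for $G_0$ in $G$. Endomorphisms are specified by the images of the generators.

The algebra $\Q G_0/I(G_0)^c$ is computable. Write each generator of $G_0$ as $1+X_i$, and take the free associative algebra on the $X_i$ modulo the monomials of degree $c$ and the relations of $G_0$. So we can compute $T_c(G_0)$, the vectors $\tau_c(g)$, and the linear maps induced by endomorphisms.

We need two algorithms from linear algebra.

\begin{fact}\label{FactMatrices}
Let $x$ and $y$ be rational vectors.
\begin{enumerate}
\item Given a rational matrix $M$, one can decide whether $M^kx=y$ for some $k\ge0$ \cite{KL}.
\item Given commuting invertible rational matrices $M_1,\dots,M_r$, one can compute a basis for the stabilizer of $x$ in $\Z^r$. One can also decide whether $M_1^{n_1}\cdots M_r^{n_r}x=y$ has an integer solution, and find one if it does.
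\end{enumerate}
\end{fact}

Item (2) is proved in \cite{BBCIL} for equations $M_1^{n_1}\cdots M_r^{n_r}=B$ between commuting matrices. To deduce the version for vectors, restrict to the span $W$ of the orbit of $x$. The map $B\mapsto Bx$ is a linear isomorphism from the algebra generated by the restricted matrices onto $W$, so each equation between vectors of $W$ is equivalent to an equation between matrices.

\subsection{Conjugacy classes}

We prove Theorem~\ref{ThmOrbit}(1). The additional hypothesis on $G$ provides two properties:
\begin{itemize}
\item[(a)] $G$ has solvable conjugacy problem.
\item[(b)] For each $z\in G$, only finitely many classes $[g]$ satisfy $[g^m]=[z]$.
\end{itemize}
For VR groups, (a) follows from finite presentability and Fact~\ref{FactRAAG}(2), and (b) follows from Fact~\ref{FactRAAG}(3). Hyperbolic groups and CAT(0) groups have solvable conjugacy problem, and have only finitely many conjugacy classes of stable translation length below any given bound \cite{BH}. So they too satisfy (a) and (b).

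Let $\Phi_i$ represent $\phi_i$, and compute $N\ge1$ such that every $\Phi_i^N$ lies in $\A$. We treat the finitely many cosets of $N\Z^r$ separately, replacing $u$ by a suitable image for each. In this way we may assume that every $\Phi_i$ lies in $\A$.

The commutator of $\Phi_i$ and $\Phi_j$ is an inner automorphism of $G$ that belongs to $\A$. Its $m$th power is conjugation by an element of $G_0$, which acts trivially on $T_c(G_0)$. By Lemma~\ref{LemmaNeat}(2), the commutator itself acts trivially. Thus $\Z^r$ acts on each $T_c(G_0)$ by neat maps, as well as on the set of conjugacy classes of $G$. We write both actions with a dot.

Put $z=u^m$, and let $L_c\le\Z^r$ be the stabilizer of $\tau_c(z)\in T_c(G_0)$. Then $L_{c+1}\le L_c$. Aperiodicity enters here: by Lemma~\ref{LemmaNeat}(2), each quotient $\Z^r/L_c$ is torsion-free. Every strict inclusion in the chain therefore lowers the rank, and so the chain is eventually constant. By Proposition~\ref{PropCovers}, its eventual value fixes $[z]$.

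The algorithm has three steps.
\begin{enumerate}
\item For $c=1,2,\dots$, compute a basis of $L_c$, and use (a) to test whether each basis element fixes $[z]$. Stop at the first $c$ for which they all do. We have just seen that there is such a $c$.
\item Compute the orbit $\mathcal O=L_c\cdot[u]$. It is finite by (b). So it can be found by applying the basis elements and their inverses until no new conjugacy class appears.
\item For each $t\in\mathcal T$, decide whether there is $n_t\in\Z^r$ with
$$n_t\cdot\tau_c(z)=\tau_c(tv^mt^{-1}),$$
and find one if so. Answer yes if $[v]\in n_t\cdot\mathcal O$ for one of these $n_t$, and answer no otherwise.
\end{enumerate}

A positive answer is clearly correct. Conversely, suppose that $n\cdot[u]=[v]$. Then $\Phi_1^{n_1}\cdots\Phi_r^{n_r}(z)$ is conjugate in $G$ to $v^m$, and hence is conjugate in $G_0$ to $tv^mt^{-1}$ for some $t\in\mathcal T$. For this $t$ the vector $n_t$ exists, and $n-n_t\in L_c$. So $[v]\in n_t\cdot\mathcal O$, and the algorithm answers yes. \qed

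\subsection{Elements and endomorphisms}

We prove Theorem~\ref{ThmOrbit}(2). Let $I=I(G_0)$ and $J=I\cdot\Q G$. Since $G_0$ is normal, $J^c=\bigoplus_{t\in\mathcal T}I^ct$. The algebra $R_c=\Q G/J^c$ is therefore finite dimensional and computable. Since $G_0$ is fully invariant, $\Phi$ acts linearly on $R_c$.

Distinct elements $g,h\in G$ have distinct images in some $R_c$. If they lie in different cosets of $G_0$, we can take $c=1$. Otherwise $gh^{-1}$ is a nontrivial element of $G_0$. By Proposition~\ref{PropCovers} it is not trace equivalent to $1$, so $gh^{-1}-1\notin I^c$ for some $c$, and then $g-h\notin J^c$.

\smallskip\noindent\textbf{Passing to an aperiodic power.}
There are $\Phi$-equivariant isomorphisms
$$J^j/J^{j+1}\cong (I^j/I^{j+1})\otimes\Q[G/G_0].$$
By \eqref{EqGraded}, all eigenvalues of $\Phi$ on all the spaces $R_c$ lie in one number field, namely the field generated by its eigenvalues on $H_1(G_0;\Q)$ and on $\Q[G/G_0]$. The degree of this field is bounded in terms of $G$. So there is an $N\ge1$, depending only on $G$, such that every root of unity in the field has order dividing $N$.

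Let $\Psi=\Phi^N$. The only root of unity that can occur as an eigenvalue of $\Psi$ on $R_c$ is $1$. On the span of a periodic orbit, $\Psi$ has finite order and is therefore diagonalizable. Hence every $\Psi$-periodic vector of $R_c$ is fixed.

Replacing $u$ in turn by each of $u,\Phi(u),\dots,\Phi^{N-1}(u)$, it suffices to decide whether $\Psi^k(u)=v$ for some $k\ge0$. Use the word problem to determine which of the following cases holds.

\smallskip\noindent\textbf{Case 1: $\Psi(v)\ne v$.}
Search for $c$ such that the image of $v$ in $R_c$ is not fixed by $\Psi$. This image is then not periodic, so the equation $\Psi^k(u)=v$ has at most one solution $k\ge0$ in $R_c$. Use Fact~\ref{FactMatrices}(1) to decide whether there is one. If there is, find it and test it in $G$.

\smallskip\noindent\textbf{Case 2: $\Psi(v)=v$.}
Put $w=uv^{-1}$. We must decide whether $\Psi^k(w)=1$ for some $k$. Fix $d$ such that $G$ embeds in $\GL_d(\C)$, and let $X=\Hom(G,\GL_d(\C))$, an affine algebraic set defined over $\Q$. Let $X_k$ be the Zariski closure of $\{\rho\circ\Psi^k : \rho\in X\}$.

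The sets $X_k$ decrease with $k$, and $X_{k+1}$ is the closure of the image of $X_k$ under $\rho\mapsto\rho\circ\Psi$. By Noetherianity there is a $k_0$ with $X_{k_0+1}=X_{k_0}$, and the sequence is constant from then on. Such a $k_0$ can be computed by elimination.

Since $X$ contains a faithful representation, $\Psi^k(w)=1$ if and only if $\rho(w)=1$ for all $\rho\in X_k$. Consequently some power of $\Psi$ kills $w$ if and only if $\Psi^{k_0}(w)=1$, and this is an instance of the word problem. \qed

\end{document}
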